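\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\setlist[enumerate]{label=(\roman*),itemsep=0pt}

\newcommand{\lm}{\mbox{$\lambda$-matchable}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\nnb}{n_{\mathsf{nonbip}}}

\title{$\lambda$-matchability in cubic graphs by counting edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a $2$-connected cubic graph $G$, let $\lambda(G)$ count the vertices $v$ for which some spanning subgraph has degree three at $v$ and degree one elsewhere, and let $\beta(G)$ be the total order of the bricks of $G$. Raghul and Kothari [arXiv, 2025] proved that $\lambda\geqslant\beta$ and determined when equality holds.

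We give a shorter proof of their theorem. We show that if $G$ is $3$-connected then no edge lies in two bricks, and both ends of an edge that lies in a brick are counted by $\lambda$. The bound and the criterion for equality follow by counting edges. The same lemma also shortens the proof of their bounds for pairs of vertices in bipartite cubic graphs.
\end{abstract}

\section{Cubic graphs, bricks and $\lambda$-matchability}\label{sec:intro}

Undefined terms may be found in the books of Bondy and Murty \cite{BM} and of Lucchesi and Murty \cite{LM}. Our graphs may have parallel edges but no loops, and $n(G)$ is the order of $G$. For cubic graphs, `$k$-connected' may be read as `$k$-edge-connected'. In particular, the graph $\Theta$, which consists of two vertices joined by three edges, is $3$-connected. All other $3$-connected cubic graphs are simple.

Let $G$ be a cubic graph and let $S\subseteq V(G)$. An \emph{$S$-matching} is a set of edges that has three edges at each vertex of $S$ and exactly one edge at each remaining vertex. Thus, an $\emptyset$-matching is a perfect matching. The set $S$ is \emph{\lm} if an $S$-matching exists, and a vertex $v$ is \emph{\lm} if $\{v\}$ is. We write $\Lambda(G)$ for the set of \lm\ vertices, and $\lambda(G):=|\Lambda(G)|$.

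Two remarks follow by summing degrees. Firstly, if $M$ is an $S$-matching and $\partial(X)$ is the cut with shores $X$ and $V(G)-X$, then
\begin{equation}\label{eq:parity}
|M\cap\partial(X)|\;\equiv\;|X|\;\equiv\;|\partial(X)|\pmod 2.
\end{equation}
Secondly, a \lm\ set of a bipartite cubic graph has equally many vertices in the two color classes. Hence $\lambda=0$ for such graphs.

Kr\'al', Sereni and Stiebitz \cite{KSS} introduced \lm\ vertices, under the name \emph{trimatched}, as a tool for counting perfect matchings. Chen, Lu and Zhang \cite{CLZ}, who call them \emph{nice}, gave constant lower bounds on their number in nonbipartite graphs. Raghul and Kothari \cite{RK} replaced the constants by an invariant of the tight cut decomposition, which we now recall.

Let $C$ be a cut of a $2$-connected cubic graph $G$, with shores $X_1$ and $X_2$. For $i\in\{1,2\}$, the \emph{$C$-contraction} $G_i$ is formed by keeping $X_i$ and shrinking the other shore to a vertex $z_i$. \emph{Edges keep their identity under contraction}, so that
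\[E(G_1)\cup E(G_2)=E(G)\qquad\text{and}\qquad E(G_1)\cap E(G_2)=C.\]
Conversely, $G$ is said to be obtained by \emph{splicing} $G_1$ at $z_1$ with $G_2$ at $z_2$, and $C$ is the \emph{splicing cut}.

The cut $C$ is \emph{tight} if every perfect matching has exactly one edge in it, and \emph{nontrivial} if both shores have at least two vertices. A tight cut has exactly three edges \cite[Theorem 5.8]{LM}, and shrinking never lowers edge-connectivity. Its contractions are therefore cubic and $2$-connected, and they are $3$-connected if $G$ is.

If $G$ has no nontrivial tight cut, it is called a \emph{brace} or a \emph{brick}, according as it is bipartite or not, and its \emph{tight cut decomposition} is the list consisting of $G$ alone. Otherwise, a tight cut decomposition of $G$ is formed by choosing a nontrivial tight cut and concatenating decompositions of the two contractions. Lov\'asz \cite{Lov} proved that, up to isomorphism and multiplicities of edges, the members of the list do not depend on the choices made. Hence the sum $\beta(G)$ of the orders of the bricks in the list is well defined, and $\beta(G)=\beta(G_1)+\beta(G_2)$ for every tight cut.

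Besides the above and Tutte's $1$-factor Theorem, we rely only on the following textbook facts; see \cite{LM}. Each of them is used in \cite{RK} as well.

\begin{proposition}\label{facts}
Let $G$ be a $2$-connected cubic graph.
\begin{enumerate}
\item Each edge of $G$ lies in a perfect matching.
\item $G$ is bipartite if and only if $\beta(G)=0$.
\item If $G$ is a brick, then deleting any two vertices leaves a graph with a perfect matching.
\item If $G$ is a brace, then deleting any two vertices from each color class leaves a graph with a perfect matching.
\end{enumerate}
\end{proposition}

Following \cite{RK}, let $\G$ be the smallest family that contains the cubic bricks and is closed under the following construction: take a $3$-connected bipartite cubic graph $H[A,B]$, and splice it with a member of $\G$ at every vertex of the color class $A$. The theorem that concerns us is the following; see \cite[Theorems 1.18 and 3.8]{RK}.

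\begin{theorem}[Raghul and Kothari]\label{main3}
Let $G$ be a $3$-connected cubic graph. Then $\lambda(G)\geqslant\beta(G)$, and both sides are zero if $G$ is bipartite. For nonbipartite $G$, these statements are equivalent:
\begin{enumerate}
\item $\lambda(G)=\beta(G)$,
\item $\beta(G)=n(G)$,
\item $G\in\G$.
\end{enumerate}
\end{theorem}

Its extension to $2$-connected graphs requires one more decomposition. Let $C=\{u_1u_2,v_1v_2\}$ be a cut of a $2$-connected cubic graph $G$, with $u_i$ and $v_i$ in the shore $X_i$. Since $G$ has no bridge, $u_i\neq v_i$. Adding a new edge $e_i:=u_iv_i$ to $G[X_i]$ gives a $2$-connected cubic graph, called a \emph{marked $C$-component}. Repeating this until no $2$-cut remains produces the \emph{$3$-connected pieces} of $G$. (They are unique \cite{CE}, but our proof applies to any choice of cuts.) Let $\nnb(G)$ be the total order of the nonbipartite pieces. The extension reads as follows; see \cite[Theorem 1.26 and Corollary 3.10]{RK}.

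\begin{theorem}[Raghul and Kothari]\label{main2}
Let $G$ be a $2$-connected cubic graph. Then $\lambda(G)\geqslant\beta(G)$, and these statements are equivalent:
\begin{enumerate}
\item $\lambda(G)=\beta(G)$,
\item $\beta(G)=\nnb(G)$,
\item every nonbipartite $3$-connected piece of $G$ belongs to $\G$.
\end{enumerate}
\end{theorem}

The proof in \cite{RK}, which is the only one known to us, counts vertices. It takes a nontrivial barrier, supplied by the theorem of Edmonds, Lov\'asz and Pulleyblank \cite{ELP}, and expresses $\Lambda(G)$ in terms of the fragments and the bipartite core of that barrier. The contraction vertices lost from the fragments are then compensated for by Hall's condition in the core, using a corollary of a characterization of \lm\ pairs. The implication from (i) to (ii) passes through the family $\G$.

We count edges instead. A vertex of a brick need not be a vertex of $G$, but an edge of a brick is always an edge of $G$, so nothing is lost. We show that, for $3$-connected $G$,
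\begin{center}
\emph{the edge sets of the bricks are pairwise disjoint subsets of $E(G[\Lambda(G)])$.}
\end{center}
The proof is a three-case induction on an arbitrary nontrivial tight cut (Lemma~\ref{edge}). The bound and the equivalence of (i) and (ii) are immediate consequences; they need no barriers, no characterization of \lm\ vertices or pairs, and no knowledge of $\G$. A barrier occurs only afterwards, to identify the graphs with $\beta=n$. The difficult direction of the theorem in \cite{ELP} is not used at all.

The closest precedent for our lemma is in \cite{KSS}, where the $\lambda$-matchability of the vertices of a brick is used to show that every nontrivial tight cut decomposition of a cubic graph contains a brace. The idea is that two cubic bricks cannot meet at a tight cut. We extend it to bricks that are linked by an edge running through any number of braces.

Theorems \ref{main3} and \ref{main2} are proved in Section~\ref{sec:vertices}. In Section~\ref{sec:pairs}, we use the same lemma to recover the bounds of \cite{RK} on \lm\ pairs. We do not revisit their separate characterization of the graphs with $\lambda=n$.

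\section{\lm\ vertices and edges of bricks}\label{sec:vertices}

We begin with bricks and braces. The first part of the next lemma is from \cite{KSS} and the second is from \cite{CLZ}; the proofs are those of \cite[Propositions 1.17 and 1.21]{RK}.

\begin{lemma}\label{base}
Let $G$ be a $3$-connected cubic graph. If $G$ is a brick, then each vertex is \lm. If $G$ is a brace, then $\{a,b\}$ is \lm\ whenever $a$ and $b$ have different colors.
\end{lemma}
\begin{proof}
In a brick, take two neighbors $v_1,v_2$ of a vertex $v$, and add $vv_1$ and $vv_2$ to a perfect matching of $G-v_1-v_2$. In $\Theta$, take all three edges. In any other brace, take two neighbors $b_1,b_2\neq b$ of $a$ and two neighbors $a_1,a_2\neq a$ of $b$, and add $ab_1,ab_2,ba_1,ba_2$ to a perfect matching of $G-a_1-a_2-b_1-b_2$.
\end{proof}

There are two evident ways of pasting matchings along a tight cut. Special cases occur in \cite{KSS}, in \cite[Lemma 2.11]{CLZ} and in \cite[Lemmas 1.8, 2.2 and 3.5]{RK}.

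\begin{lemma}\label{paste}
Let $C$ be a tight cut of a $2$-connected cubic graph $G$, with shores $X_i$, contractions $G_i$ and contraction vertices $z_i$, and let $S_i\subseteq X_i$ for $i\in\{1,2\}$.
\begin{enumerate}
\item If $S_i$ is \lm\ in $G_i$, then it is \lm\ in $G$.
\item If $S_i\cup\{z_i\}$ is \lm\ in $G_i$ for both values of $i$, then $S_1\cup S_2$ is \lm\ in $G$ and is nonempty.
\end{enumerate}
\end{lemma}
\begin{proof}
An $S_i$-matching of $G_i$ has exactly one edge in $C$. Its union with a perfect matching of the other contraction through that edge proves (i). In (ii), both given matchings contain $C$, so their union is an $(S_1\cup S_2)$-matching of $G$ that contains $C$. As $C$ is tight, this union is not a perfect matching.
\end{proof}

The following lemma is the heart of the proof. Its first alternative is there to carry the induction.

\begin{lemma}\label{edge}
{\sc [Edge Lemma]}
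Fix a tight cut decomposition of a $3$-connected cubic graph $G$. For each edge $e=u_1u_2$ of $G$, one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $e$ lies in no brick, and the set $\{u_1,u_2\}$ is \lm\ in $G$; or
\item $e$ lies in exactly one brick, and each of $\{u_1\}$ and $\{u_2\}$ is \lm\ in $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the order. Lemma~\ref{base} settles bricks and braces. Otherwise, let $C$ be the first cut used in the decomposition, and adopt the notation of Lemma~\ref{paste}. The induction hypothesis applies to $G_1$ and $G_2$, with the decompositions that they inherit. If $e\notin C$, then $e$ belongs to just one $G_i$ and has the same ends there, so Lemma~\ref{paste}(i) gives the conclusion.

Now let $e\in C$, with $u_i\in X_i$. The ends of $e$ in $G_i$ are $u_i$ and $z_i$. Up to symmetry, there are three cases.
\begin{itemize}
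\item \emph{(a) holds in both contractions.} Then $e$ lies in no brick. Lemma~\ref{paste}(ii), applied to $\{u_1,z_1\}$ and $\{u_2,z_2\}$, shows that $\{u_1,u_2\}$ is \lm\ in $G$. Thus (a) holds in $G$.
\item \emph{(b) holds in $G_1$ and (a) holds in $G_2$.} Then $e$ lies in exactly one brick. The set $\{u_1\}$ is \lm\ in $G$ by Lemma~\ref{paste}(i). So is $\{u_2\}$, by Lemma~\ref{paste}(ii) applied to $\{z_1\}$ and $\{u_2,z_2\}$. Thus (b) holds in $G$.
\item \emph{(b) holds in both contractions.} This is impossible, by Lemma~\ref{paste}(ii) applied to $\{z_1\}$ and $\{z_2\}$.\qedhere
\end{itemize}
\end{proof}

We can now deduce the bound, with an extra term, together with the criterion for equality.

\begin{theorem}\label{count}
Let $G$ be a $3$-connected cubic graph and let $\Lambda:=\Lambda(G)$. Then
\[\lambda(G)\;\geqslant\;\beta(G)+\tfrac13|\partial(\Lambda)|.\]
If $G$ is nonbipartite, then $\lambda(G)=\beta(G)$ holds precisely when $\beta(G)=n(G)$.
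\end{theorem}
\begin{proof}
The bricks are cubic and, by the Edge Lemma, their edge sets are disjoint subsets of $E(G[\Lambda])$. Hence
\[3\beta(G)\;\leqslant\;2|E(G[\Lambda])|\;=\;3\lambda(G)-|\partial(\Lambda)|.\]
Suppose that $G$ is nonbipartite and $\lambda(G)=\beta(G)$. Then $\partial(\Lambda)=\emptyset$, and $\Lambda\neq\emptyset$ because $\beta(G)>0$. Since $G$ is connected, $\Lambda=V(G)$, and so $\beta(G)=n(G)$. The converse follows from $\beta(G)\leqslant\lambda(G)\leqslant n(G)$.
\end{proof}

For instance, the graph obtained by splicing $K_{3,3}$ with $K_4$ has $\lambda=6$, $\beta=4$ and $|\partial(\Lambda)|=6$, so it attains this sharper bound.

It remains to identify the graphs with $\beta=n$. For this we need only the inequality $\beta\leqslant n$ just obtained, and the two sums in \eqref{eq:sums} below, which also appear in the proof of \cite[Proposition 3.7]{RK}.

\begin{proposition}\label{family}
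A $3$-connected cubic graph $G$ satisfies $\beta(G)=n(G)$ if and only if $G\in\G$.
\end{proposition}
\begin{proof}
We use induction on the order. Bricks satisfy both conditions. By a \emph{presentation} of $G$ we mean a way of obtaining $G$ from a bipartite cubic graph $H[A,B]$, with $|A|\geqslant2$, by splicing at each $a\in A$ with a cubic graph $G_a$, possibly $\Theta$. The graphs $H$ and $G_a$ arise from $G$ by shrinking, so they are $3$-connected.

Consider any presentation. Its $|A|$ splicing cuts have odd shores and partition $\partial(B)$, and a perfect matching has exactly $|B|=|A|$ edges in $\partial(B)$. So all of these cuts are tight. Splitting off one $G_a$ amounts to replacing it by $\Theta$ in the presentation, so we may split them off in turn until $H$ remains. Since $\beta(H)=0$, we obtain
\begin{equation}\label{eq:sums}
\beta(G)=\sum_{a\in A}\beta(G_a),\qquad\text{whereas}\qquad n(G)=|B|+\sum_{a\in A}\big(n(G_a)-1\big)=\sum_{a\in A}n(G_a).
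\end{equation}
Each $G_a$ is smaller than $G$ and satisfies $\beta(G_a)\leqslant n(G_a)$. By induction, $\beta(G)=n(G)$ if and only if every $G_a$ belongs to $\G$.

A member of $\G$ that is not a brick has, by definition, a presentation with every $G_a$ in $\G$ (a step with $H=\Theta$ changes nothing). Thus it satisfies $\beta=n$. Conversely, let $\beta(G)=n(G)$, where $G$ is not a brick. It suffices to find some presentation of $G$.

As $G$ is not a brace either, it has a nontrivial tight cut $\partial(X)=\{u_1v_1,u_2v_2,u_3v_3\}$, where $u_j\in X$. The six ends are distinct, since moving a repeated end to the other shore would give a cut with at most two edges. As $|X|$ is odd, a perfect matching of $G-u_1-u_2$ must use $u_3v_3$, and so it contains a perfect matching of $G[X]-u_1-u_2-u_3$. The same applies to $G-v_1-v_2$ and the other shore. If both matchings existed, then $\partial(X)$ would extend to a perfect matching of $G$, contrary to its tightness. So we may assume that $G-u_1-u_2$ has no perfect matching.

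By Tutte's Theorem, and since $n(G)$ is even, there is a set $B\supseteq\{u_1,u_2\}$ such that $G-B$ has at least $|B|$ odd components. Every component sends at least three edges to $B$, and $B$ receives at most $3|B|$ edges. Hence there are exactly $|B|$ components, each sends exactly three edges, and no edge has both ends in $B$. Shrinking each component to a vertex yields the graph $H[A,B]$ of a presentation.
\end{proof}

Theorem~\ref{count} and Proposition~\ref{family} prove Theorem~\ref{main3}; recall that $\lambda=\beta=0$ for bipartite graphs. The passage to $2$-connected graphs is routine. We make it as in \cite[Proposition 1.25 and Lemma 3.9]{RK}; see also \cite[Lemma 2.13]{CLZ}.

\begin{lemma}\label{twocut}
Let $C$ be a $2$-cut of a $2$-connected cubic graph $G$, with shores $X_1,X_2$ and marked $C$-components $G_1,G_2$.
\begin{enumerate}
\item If $S$ is \lm\ in $G$, then $S\cap X_i$ is \lm\ in $G_i$. Every \lm\ set of $G_i$ is \lm\ in $G$.
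\item The bricks of $G$ are those of $G_1$ together with those of $G_2$. The same is true of the braces of order at least six.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $C=\{u_1u_2,v_1v_2\}$ and $e_i=u_iv_i$ as in Section~\ref{sec:intro}. By \eqref{eq:parity}, an $S$-matching of $G$ contains both edges of $C$ or neither. Its edges inside $X_i$, together with $e_i$ in the former case, form an $(S\cap X_i)$-matching of $G_i$. Conversely, let $M_1$ be an $S$-matching of, say, $G_1$. Applying Proposition~\ref{facts}(i) to $e_2$ or to an adjacent edge, choose a perfect matching $M_2$ of $G_2$ that contains $e_2$ if and only if $e_1\in M_1$. In $M_1\cup M_2$, replace $\{e_1,e_2\}$, if present, by $C$. The result is an $S$-matching of $G$, which proves (i).

The cut $\partial(X_i-u_i)$ has three edges, two of which meet at $u_i$, so it is tight by \eqref{eq:parity}. Using these two cuts in turn splits off copies of $G_1$ and $G_2$, and leaves a $4$-cycle with two opposite edges doubled. This last graph is a brace, and (ii) follows.
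\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Lemma~\ref{twocut}, both $\lambda$ and $\beta$ are additive over the $3$-connected pieces. Bipartite pieces contribute nothing, so
\[\lambda(G)-\beta(G)=\sum_P\big(\lambda(P)-\beta(P)\big)\qquad\text{and}\qquad\nnb(G)-\beta(G)=\sum_P\big(n(P)-\beta(P)\big),\]
where $P$ runs over the nonbipartite pieces. By Theorem~\ref{main3}, each term of either sum is nonnegative, and is zero exactly when $P\in\G$.
\end{proof}

\section{\lm\ pairs and edges of braces}\label{sec:pairs}

Alternative (a) of the Edge Lemma has a use of its own: in a $3$-connected bipartite cubic graph, the ends of every edge form a \lm\ pair. In \cite{RK}, this fact is derived from the characterization of \lm\ pairs. We show here that their bounds on pairs follow without that characterization. The recurrence, and the induction based on it, are theirs.

For a connected bipartite cubic graph $H$, which is necessarily $2$-connected, let $\rho(H)$ be the number of \lm\ sets of size two. If the braces of $H$ of order at least six have orders $2m_1,\dots,2m_k$, put $b'(H):=k$ and $\beta'(H):=\sum_j m_j^2$. Let $\J$ be the family of simple cubic braces. Let $\K$ be the family generated from $K_{3,3}$ by repeatedly splicing with $K_{3,3}$ at a vertex that lies in exactly three \lm\ pairs. Since $\beta(H)=0$, the tight cut contractions and marked components of $H$ also have $\beta=0$, and so they are bipartite.

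\begin{theorem}[{\cite[Theorem 2.10]{RK}}]\label{pairs}
If $H$ is a $3$-connected bipartite cubic graph, then
\[\rho(H)\;\geqslant\;\beta'(H)+3b'(H)-3\;\geqslant\;3n(H)-9.\]
The first two quantities are equal precisely when $H\in\J\cup\K$, and all three are equal precisely when $H\in\K$.
\end{theorem}
\begin{proof}
For $\Theta$, the three quantities are $1,-3,-3$, so assume that $H\neq\Theta$. Put $\varepsilon:=\rho-\beta'-3b'+3$. By Lemma~\ref{base}, $\varepsilon=0$ on $\J$. We proceed by induction on the order.

Let $C$ be a nontrivial tight cut of $H$, with shores $X_i$ and contractions $H_i$. Let $p_i$ be the number of \lm\ pairs of $H_i$ that contain $z_i$. As $H_i$ is simple, the Edge Lemma gives $p_i\geqslant3$. By \eqref{eq:parity}, an $S$-matching of $H$ has one or three edges in $C$. Accordingly, its restrictions show that both sets $S\cap X_i$, or both sets $(S\cap X_i)\cup\{z_i\}$, are \lm\ in their contractions, and hence have even size. So the \lm\ pairs of $H$ are exactly those produced by Lemma~\ref{paste}. This gives $\rho(H)=(\rho(H_1)-p_1)+(\rho(H_2)-p_2)+p_1p_2$, that is,
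\[\varepsilon(H)=\varepsilon(H_1)+\varepsilon(H_2)+(p_1-1)(p_2-1)-4.\]
Thus $\varepsilon(H)\geqslant0$, with equality exactly when $\varepsilon(H_1)=\varepsilon(H_2)=0$ and $p_1=p_2=3$.

Each splicing cut in the definition of $\K$ is tight, for a perfect matching containing it would give a \lm\ vertex of $K_{3,3}$. Hence $\varepsilon=0$ on $\K$, and all braces of its members are $K_{3,3}$. Conversely, let $\varepsilon(H)=0$ and $H\notin\J$. Choose $C$ with $X_2$ minimal. Then $H_2\in\J$, because tight cuts of $H_2$ are tight in $H$; and $H_1\in\J\cup\K$ by induction. In a member of $\J$ of order $2m$, each vertex lies in $m$ \lm\ pairs. So $p_1=p_2=3$ forces $H_2=K_{3,3}$ and $H_1\in\K$, whence $H\in\K$.

Finally, $n-2$ is additive over tight cuts, and all braces of $H$ are simple and so have order at least six. The claims about the second inequality now follow from
\[\beta'(H)+3b'(H)-3-\big(3n(H)-9\big)=\sum_j\big(m_j^2+3-3(2m_j-2)\big)=\sum_j(m_j-3)^2.\qedhere\]
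\end{proof}

As before, the general case is obtained by summing over pieces. Let $\theta(H)$ count the $3$-connected pieces of $H$ that are copies of $\Theta$, and let $\overline{\theta}(H)$ count the others.

\begin{corollary}[{\cite[Corollary 2.12]{RK}}]
If $H$ is a connected bipartite cubic graph, then
\[\rho(H)\;\geqslant\;\beta'(H)+3b'(H)-3\overline{\theta}(H)+\theta(H)\;\geqslant\;3n(H)-9\overline{\theta}(H)-5\theta(H).\]
The first two quantities are equal precisely when every piece lies in $\J\cup\K\cup\{\Theta\}$, and all three are equal precisely when every piece lies in $\K\cup\{\Theta\}$.
\end{corollary}
\begin{proof}
The marked components of a $2$-cut have no \lm\ vertex. So, by Lemma~\ref{twocut}(i), no \lm\ pair meets both shores. The same lemma then shows that all three quantities are additive over the pieces. Each equals one for $\Theta$, and Theorem~\ref{pairs} applies to every other piece.
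\end{proof}

\end{document}
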